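\documentclass[reqno,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\setlist[itemize]{leftmargin=8mm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{hypothesis}{Hypothesis (H)}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}^*}
\newcommand{\p}{\partial}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\GMM}{\mathrm{GMM}}
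\newcommand{\Pf}{P_\varphi}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\intpart}[1]{\lfloor #1\rfloor}

\title[Minimizing movements for the power mean curvature flow]{A short existence proof for minimizing movements of the generalized power mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{53E10, 49Q20, 35D30}
\keywords{Power mean curvature flow, Almgren-Taylor-Wang functional, minimizing movements}

\begin{document}

\begin{abstract}
Bellettini and Kholmatov proved existence, time-continuity and local boundedness of generalized minimizing movements for the forced anisotropic flow
$$
f(v)=-\kappa_\varphi-g .
$$
We give a short proof of their theorem which needs no $L^\infty$-bound on the discrete displacement, no perimeter density estimate and no covering argument. It rests on one observation: a point close to the boundary of a discrete minimizer either is paid for by the dissipation, or is surrounded by a definite fraction of the opposite phase. The proof gives an explicit modulus of continuity, and shows that the growth assumption on $f$ in the original theorem can be removed.
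\end{abstract}

\maketitle

\section{Introduction}

In \cite{DeGiorgi} De Giorgi conjectured that the scheme of Almgren, Taylor and Wang \cite{ATW} still produces a generalized minimizing movement when the distance in the dissipation is raised to a power $\alpha>0$ and a forcing term $g\in L^1(\Rn)\cap L^n(\Rn)$ is added. Bellettini and Kholmatov \cite[Theorem 1.4]{BKh} answered this question in the class of sets of finite perimeter, for the more general evolution law
\begin{equation}\label{eq:flow}
f(v)=-\kappa_\varphi-g\quad\text{on }\p E(t),
\end{equation}
where $v$ is the normal velocity and $\kappa_\varphi$ is the mean curvature relative to a norm $\varphi$. The purpose of this paper is to give a simpler proof of their theorem.

Let $n\ge2$, and let $\cS$ be the class of the subsets of $\Rn$ which have finite measure and finite perimeter, and coincide with the set of their points of density one. Let $\varphi^o$ be the dual norm of $\varphi$, and fix $C_\varphi\ge c_\varphi>0$ with
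$$
c_\varphi|\xi|\le\varphi^o(\xi)\le C_\varphi|\xi|,\qquad \xi\in\Rn .
$$
The functional associated to \eqref{eq:flow} is
$$
\cF(E;G,\tau):=\Pf(E)+\int_{E\Delta G}f\Big(\frac{\dd_G}{\tau}\Big)\,dx+\int_E g\,dx,\qquad E,G\in\cS,\quad\tau>0,
$$
where $\Pf(E):=\int_{\p^*E}\varphi^o(\nu_E)\,d\cH^{n-1}$ and $\dd_G:=\mathrm{dist}(\cdot,\p G)$.

\begin{definition}[\textbf{Flat flows and $\GMM$}]
A \emph{flat flow} with time step $\tau>0$ starting from $E_0\in\cS$ is a sequence $\{E(\tau,k)\}_{k\ge0}\subset\cS$ such that $E(\tau,0)=E_0$ and $E(\tau,k)$ minimizes $\cF(\cdot;E(\tau,k-1),\tau)$ in $\cS$ for each $k\ge1$. We write $E(\cdot)\in\GMM(\cF,\cS,E_0)$, and call $E:[0,+\infty)\to\cS$ a \emph{generalized minimizing movement}, if for some $\tau_j\to0^+$ and some flat flows starting from $E_0$
$$
E(\tau_j,\intpart{t/\tau_j})\to E(t)\quad\text{in }L^1_\loc(\Rn)\text{ for every }t\ge0 .
$$
\end{definition}

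The following assumptions are in force throughout the paper.

\begin{hypothesis}
The function $f:\R\to\R$ is odd, continuous, strictly increasing and onto, and $g\in L^1(\Rn)\cap L^n(\Rn)$.
\end{hypothesis}

Given $E_0\in\cS$, set
$$
M:=1+\Pf(E_0)+\int_{\Rn}g^-\,dx+\int_{E_0}g^+\,dx,\qquad
C_0:=\frac{2}{c_\varphi}\Big(\frac{8C_\varphi}{c_\varphi}\Big)^n,
$$
and
\begin{equation}\label{eq:omega}
\omega(t):=M\inf_{p>0}\Big(C_0\,p\,t+\frac1{f(p)}\Big),\qquad t\ge0 .
\end{equation}

\begin{theorem}[\textbf{Existence, time-continuity and boundedness}]\label{teo:main}
Assume Hypothesis {\rm(H)} and let $E_0\in\cS$.
\begin{itemize}
\item[\rm(i)] The set $\GMM(\cF,\cS,E_0)$ is nonempty. The function $\omega$ is continuous and strictly increasing, $\omega(0)=0$, and every $E(\cdot)\in\GMM(\cF,\cS,E_0)$ satisfies
\begin{equation}\label{eq:continuity}
|E(t)\Delta E(s)|\le\omega(|t-s|),\qquad s,t>0 .
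\end{equation}
When $|\p E_0|=0$, this inequality extends to $s,t\ge0$. When $\liminf_{r\to+\infty}f(r)/r^\alpha>0$ for some $\alpha>0$, the function $\omega$ is $\frac{\alpha}{1+\alpha}$-H\"older continuous on $[0,T]$ for every $T>0$.

\item[\rm(ii)] Suppose that $E_0$ is bounded and that, for some $c>0$,
\begin{equation}\label{eq:growth}
g^-(x)\le f\big(c(1+|x|)\big)\quad\text{whenever }|x|>c .
\end{equation}
Choose $R_0\ge c$ with $E_0\subset\cl{B}_{R_0}$. Then every $E(\cdot)\in\GMM(\cF,\cS,E_0)$ satisfies
$$
E(t)\subset B_{(1+R_0)e^{ct}},\qquad t\ge0 .
$$
\end{itemize}
\end{theorem}

Let us compare this statement with \cite[Theorem 1.4]{BKh}.

\begin{itemize}
\item There $g\in L^1(\Rn)\cap L^q(\Rn)$ for some $q\in[n,+\infty]$, which implies $g\in L^n(\Rn)$.

\item There $f$ is subject to a further condition, called (Hb): for all $\varsigma_0,\varsigma_1>0$, the positive solution $(\rho_\tau,r_\tau)$ of
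$$
\rho f\Big(\frac{\rho}{\tau}\Big)=\varsigma_0,\qquad rf\Big(\frac{r+2\rho}{\tau}\Big)=\varsigma_1
$$
must satisfy $\liminf_{\tau\to0^+}r_\tau/\tau>0$. This excludes exponential growth, and the existence of a $\GMM$ without (Hb) is left open in \cite{BKh}. Theorem \ref{teo:main} settles this question.

\item One detail of the original statement has to be corrected. The modulus is said there to depend on $g$ only through $\|g^-\|_{L^1}$, whereas the constant $C_2$ in its proof \cite[Section 3.3]{BKh} involves $g^+$ as well. No modulus independent of $g^+$ exists (Appendix \ref{app:forcing}). The term $\int_{E_0}g^+\,dx$ in $M$ is our only addition to the list of parameters in \cite{BKh}.
\end{itemize}

The proof in \cite{BKh} follows the method of Almgren, Taylor and Wang \cite{ATW} and of Luckhaus and Sturzenhecker \cite{LS}. For a minimizer $F$ of $\cF(\cdot;G,\tau)$ one first bounds $\dd_G$ uniformly on $F\Delta G$. One deduces two-sided volume density estimates at all points of $\p F$, and then a perimeter density estimate. Finally, a covering argument bounds the volume of a thin neighbourhood of $\p F$. Condition (Hb) ensures that the density estimates reach radii of order $\tau$. The same chain of estimates is used for $f(r)=r$ in \cite{MSS,ChDgM}, and is recalled in the recent paper \cite{DGS}. Julin \cite{Julin} obtains the uniform bound and the density estimates in a different way, from the second variation, in the volume-constrained case. De Gennaro \cite{DeGennaro} treats very general nonlinearities, but constructs level set solutions and takes the forcing continuous.

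Our argument does not ask for density estimates at every point. Fix a speed $p$ and work at the single scale $r=p\tau$. If a point $x$ near $\p F$ lies in $F\Delta G$ and $\dd_G(x)\ge r$, we discard it, since the measure of the set of such points is controlled by the dissipation. For any other $x$ near $\p F$, the Lipschitz continuity of the signed distance gives a one-sided bound on the prescribed curvature in $B_{2r}(x)$. This is enough to show that the phase not containing $x$ fills a fixed fraction of $B_{2r}(x)$. Integrating in $x$, we obtain the neighbourhood estimate directly from the $L^1$-bound for translations of $\chi_F$. As $p$ is kept fixed while $\tau\to0^+$, the growth of $f$ plays no role.

The individual tools are classical. The differential inequality in Proposition \ref{prop:key} is De Giorgi's argument for volume density bounds (see \cite{Maggi}), and the splitting of a symmetric difference according to the size of $\dd_G$ comes from \cite{ATW,LS}. Charging the fast part of the boundary to the dissipation is reminiscent of the $L^2$-velocity estimate in \cite[Lemma 2.1]{LS} and \cite[Lemma 3.6]{MSS}, which however is derived from the uniform density estimates. What appears to be new is the pointwise alternative above, and its use in place of those estimates.

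Section \ref{sec:notation} collects the standard facts we use and the properties of $\omega$. Theorem \ref{teo:main} is proved in Section \ref{sec:proof}, without using any result of \cite{BKh}. Appendix \ref{app:forcing} contains the example on the role of $g^+$.

\section{Notation and the modulus $\omega$}\label{sec:notation}

We denote by $B_r(x)$ the open Euclidean ball, with $B_r:=B_r(0)$, by $P$ the Euclidean perimeter, and by $E^c$ the complement of $E$. Thus $c_\varphi P\le\Pf$, and $\Pf(E^c)=\Pf(E)$ because $\varphi^o$ is even. Competitors and limit sets are tacitly replaced by their representatives in $\cS$. By the definition of $\cS$, an open ball which is essentially contained in $E\in\cS$ (or in $E^c$) is contained in it. In particular,
\begin{equation}\label{eq:boundary}
\dd_E(x)<r\quad\Longrightarrow\quad|B_r(x)\cap E|>0\ \text{ and }\ |B_r(x)\setminus E|>0 .
\end{equation}
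For nonempty $G\in\cS$, the signed distance $\sd_G$ equals $-\dd_G$ in $G$ and $\dd_G$ in $G^c$. It is $1$-Lipschitz, and $\sd_G(x)\ge|x|-R$ in $\Rn$ if $G\subset\cl B_R$. We set $\dd_\emptyset:=+\infty$ and $f(+\infty):=+\infty$. Then $\emptyset$ is the only minimizer of $\cF(\cdot;\emptyset,\tau)$, and all our claims on minimizers are trivial for $G=\emptyset$.

We use the following textbook facts; see \cite[Chapters 12, 14, 16 and 20]{Maggi} and, for (P3), \cite[Remark 3.25]{AFP}.

\begin{itemize}[leftmargin=11mm]
\item[(P1)] $\Pf(E)\ge c_\varphi n|B_1|^{1/n}|E|^{\frac{n-1}{n}}$ if $|E|<+\infty$.

\item[(P2)] A sequence in $\cS$ with bounded perimeters has a subsequence converging in $L^1_\loc$, and $\Pf$ is lower semicontinuous under this convergence. The limit belongs to $\cS$, by (P1) and Fatou's lemma.

\item[(P3)] $\int_{\Rn}|\chi_E(x+y)-\chi_E(x)|\,dx\le|y|P(E)$ for $E\in\cS$ and $y\in\Rn$.

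\item[(P4)] Let $A$ have finite perimeter, and let $U$ be either $B_s(x)$ or $\{y:\,y\cdot e<s\}$, with $|e|=1$. For a.e.\ $s$, up to $\cH^{n-1}$-null sets, $\p^*A$ does not meet $\p U$ and
$$
\p^*(A\cap U)=(\p^*A\cap U)\cup(A\cap\p U),\qquad
\p^*(A\setminus U)=(\p^*A\setminus U)\cup(A\cap\p U).
$$
The outer normals are $\nu_A$ on $\p^*A$ and, respectively, $\nu_U$ and $-\nu_U$ on $A\cap\p U$.
\end{itemize}

For balls, (P4) gives
\begin{equation}\label{eq:cut_ball}
\Pf(A\cap B_s(x))+\Pf(A\setminus B_s(x))\le\Pf(A)+2C_\varphi\cH^{n-1}(A\cap\p B_s(x))\quad\text{for a.e. }s>0 .
\end{equation}
For half-spaces $U=\{y:\,y\cdot e<s\}$ and $A\in\cS$, it gives the well-known inequality
\begin{equation}\label{eq:cut_halfspace}
\Pf(A\cap U)\le\Pf(A)\quad\text{for a.e. }s .
\end{equation}
Indeed, the outer normal of $A\setminus U\in\cS$ has zero integral, that is, $\int_{\p^*A\setminus U}\nu_A\,d\cH^{n-1}=\cH^{n-1}(A\cap\p U)\,e$. Hence $\varphi^o(e)\cH^{n-1}(A\cap\p U)\le\int_{\p^*A\setminus U}\varphi^o(\nu_A)\,d\cH^{n-1}$ by Jensen's inequality, which is \eqref{eq:cut_halfspace}.

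\begin{lemma}[\textbf{Properties of $\omega$}]\label{lem:omega}
The function $\omega$ is concave, continuous and strictly increasing in $[0,+\infty)$, and $\omega(0)=0$.
\end{lemma}

\begin{proof}
Being a nonnegative infimum of affine functions, $\omega$ is concave, hence continuous in $(0,+\infty)$. Also $\limsup_{t\to0^+}\omega(t)\le M/f(p)$ for every $p>0$, so $\omega(0^+)=\omega(0)=0$. For $t>0$ the expression in \eqref{eq:omega} diverges as $p\to0^+$ and as $p\to+\infty$, so the infimum is attained. Using an optimal $p$ to estimate $\omega(s)$, we get $\omega(s)<\omega(t)$ for $0\le s<t$.
\end{proof}

\begin{example}[\textbf{Exponential growth}]
If $f(r)=e^r$ for large $r$, then (Hb) fails \cite[Example 2.2]{BKh}. The choice $p=\ln(1/t)$ shows that $\omega(t)\le Mt\,(1+C_0\ln(1/t))$ for small $t>0$.
\end{example}

\section{Proof of Theorem \ref{teo:main}}\label{sec:proof}

For nonempty $G\in\cS$ and $\tau>0$ put
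$$
h:=f\Big(\frac{\sd_G}{\tau}\Big)+g\in L^1_\loc(\Rn).
$$
Since $|G|<+\infty$, the function $\dd_G$ is bounded in $G$, and so $h^-\in L^1(\Rn)$. Since $f$ is odd,
\begin{equation}\label{eq:prescribed}
\cF(E;G,\tau)=\Pf(E)+\int_Eh\,dx+\int_Gf\Big(\frac{\dd_G}{\tau}\Big)\,dx ,
\end{equation}
and the last term is a finite constant.

\begin{lemma}[\textbf{Existence of minimizers}]
The functional $\cF(\cdot;G,\tau)$ has a minimizer in $\cS$, and $h\in L^1(F)$ for every minimizer $F$.
\end{lemma}

\begin{proof}
By \eqref{eq:prescribed}, the infimum is finite and a minimizing sequence has bounded perimeters. By (P2), a subsequence converges in $L^1_\loc$ and a.e.\ to some set in $\cS$. This set is a minimizer, by (P2), Fatou's lemma for $h^+$ and dominated convergence for $h^-$. The last assertion holds because the minimum is finite.
\end{proof}

In particular, flat flows exist for every $E_0\in\cS$ and $\tau>0$.

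\subsection{Neighbourhoods of the boundary of a minimizer}

Let $\gamma:=\frac12c_\varphi n|B_1|^{1/n}$. Given $p>0$, by the absolute continuity of the integral of $|g|^n$ there is $\tau_p>0$ such that
\begin{equation}\label{eq:tau_p}
\big\|f(3p)+|g|\big\|_{L^n(B_{2p\tau}(x))}\le\gamma\qquad\text{for all }x\in\Rn,\ \tau\in(0,\tau_p).
\end{equation}

\begin{proposition}[\textbf{Neighbourhood estimate}]\label{prop:key}
Let $p>0$, $\tau\in(0,\tau_p)$ and $r:=p\tau$. Let $G\in\cS$, let $F$ be a minimizer of $\cF(\cdot;G,\tau)$, and set $Z:=\{x\in F\Delta G:\ \dd_G(x)\ge r\}$. Then
$$
\big|\{\dd_F<r\}\setminus Z\big|\le C_0\,r\,\Pf(F).
$$
\end{proposition}

\begin{proof}
Fix $x\in\{\dd_F<r\}\setminus Z$, and let $A$ be the phase which does not contain $x$:
$$
(A,\sigma):=\begin{cases}(F,\,1)&\text{if }x\notin F,\\ (F^c,-1)&\text{if }x\in F.\end{cases}
$$

{\it Step 1: a one-sided bound for $h$.} If $x\notin F\Delta G$, then $\sigma\,\sd_G(x)\ge0$. If $x\in F\Delta G$, then $\dd_G(x)<r$ because $x\notin Z$. In both cases $\sigma\,\sd_G(x)>-r$. Hence $\sigma\,\sd_G>-3r$ in $B_{2r}(x)$, and
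\begin{equation}\label{eq:one_sided}
-\sigma h\le f(3p)+|g|\quad\text{in }B_{2r}(x).
\end{equation}

{\it Step 2: $A$ fills a fixed fraction of $B_{2r}(x)$.} For $s\in[r,2r]$ let $V(s):=|A\cap B_s(x)|$. This function is Lipschitz, $V'(s)=\cH^{n-1}(A\cap\p B_s(x))$ for a.e.\ $s$, and $V>0$ by \eqref{eq:boundary}. Compare $F$ with $F\setminus B_s(x)$ if $\sigma=1$, and with $F\cup B_s(x)$ if $\sigma=-1$. By \eqref{eq:prescribed}, \eqref{eq:one_sided}, the H\"older inequality and \eqref{eq:tau_p},
$$
\Pf(A)-\Pf(A\setminus B_s(x))\le-\sigma\int_{A\cap B_s(x)}h\,dy\le\gamma V(s)^{\frac{n-1}{n}} .
$$
Together with (P1) and \eqref{eq:cut_ball}, this yields
$$
2\gamma V(s)^{\frac{n-1}{n}}\le\Pf(A\cap B_s(x))\le\gamma V(s)^{\frac{n-1}{n}}+2C_\varphi V'(s)\quad\text{for a.e. }s\in(r,2r).
$$
Thus $(V^{1/n})'\ge\gamma/(2nC_\varphi)$, and integrating over $(r,2r)$ we find
\begin{equation}\label{eq:fraction}
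V(2r)\ge\theta|B_{2r}|,\qquad\theta:=\Big(\frac{c_\varphi}{8C_\varphi}\Big)^n .
\end{equation}

{\it Step 3: integration in $x$.} By the choice of $A$, inequality \eqref{eq:fraction} says that
$$
\theta\le\frac1{|B_{2r}|}\int_{B_{2r}}|\chi_F(x+y)-\chi_F(x)|\,dy\qquad\text{for every }x\in\{\dd_F<r\}\setminus Z .
$$
Integrating in $x$, and using Fubini's theorem and (P3), we get $\theta\,|\{\dd_F<r\}\setminus Z|\le2rP(F)$. Since $c_\varphi P\le\Pf$ and $C_0=2/(c_\varphi\theta)$, the proof is complete.
\end{proof}

\subsection{Existence of $\GMM$}

Fix $p>0$ and $\tau\in(0,\tau_p)$, and let $E_k:=E(\tau,k)$ be any flat flow starting from $E_0$. Set $D_k:=\int_{E_k\Delta E_{k-1}}f(\dd_{E_{k-1}}/\tau)\,dx$. Adding up the inequalities $\cF(E_k;E_{k-1},\tau)\le\cF(E_{k-1};E_{k-1},\tau)$ we obtain
\begin{equation}\label{eq:energy}
\Pf(E_m)+\sum_{k=1}^mD_k\le\Pf(E_0)+\int_{E_0}g\,dx-\int_{E_m}g\,dx\le M,\qquad m\ge0 .
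\end{equation}
Define
$$
N_k:=\{\dd_{E_k}<p\tau\}\quad(k\ge0),\qquad Z_k:=(E_k\Delta E_{k-1})\setminus N_{k-1}\quad(k\ge1).
$$
Chebyshev's inequality gives $|Z_k|\le D_k/f(p)$, while Proposition \ref{prop:key} and \eqref{eq:energy} give $|N_k\setminus Z_k|\le C_0Mp\tau$. Therefore
$$
|N_k\cup Z_k|\le C_0Mp\tau+\frac{D_k}{f(p)},\qquad k\ge1 .
$$
Since $E_k\Delta E_{k-1}\subset N_{k-1}\cup Z_k$, we have $E_m\Delta E_l\subset N_l\cup\bigcup_{k=l+1}^m(N_k\cup Z_k)$ for $0\le l\le m$. Using \eqref{eq:energy} once more, we conclude that
\begin{align}
|E_m\Delta E_l|&\le M\Big(C_0\,p\,(m-l+1)\tau+\frac1{f(p)}\Big),&&1\le l\le m,\label{eq:discrete}\\
|(E_m\Delta E_0)\setminus N_0|&\le M\Big(C_0\,p\,m\tau+\frac1{f(p)}\Big),&&m\ge0 .\label{eq:discrete_zero}
\end{align}

Now take any sequence $\tau_j\to0^+$ and any corresponding flat flows, and write $E^j(t):=E(\tau_j,\intpart{t/\tau_j})$. In \eqref{eq:discrete} we first let $j\to+\infty$ with $p$ fixed, and then take the infimum over $p$. This gives
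\begin{equation}\label{eq:equicontinuity}
\limsup_{j\to+\infty}|E^j(t)\Delta E^j(s)|\le\omega(t-s),\qquad0<s\le t .
\end{equation}
By \eqref{eq:energy}, (P2) and a diagonal argument, along a subsequence (not relabelled) $E^j(s)$ converges in $L^1_\loc$ for every rational $s>0$. For any $t>0$, $R>0$ and rational $s\in(0,t)$, it follows from \eqref{eq:equicontinuity} that
$$
\limsup_{i,j\to+\infty}|B_R\cap(E^i(t)\Delta E^j(t))|\le2\omega(t-s).
$$
Letting $s\to t$ and recalling Lemma \ref{lem:omega}, we see that $E^j(t)$ converges in $L^1_\loc$. Its limit $E(t)$ belongs to $\cS$ by (P2). As $E^j(0)=E_0$ for all $j$, we have constructed an element of $\GMM(\cF,\cS,E_0)$.

\subsection{Time-continuity of $\GMM$}

Let $E(\cdot)$ be any $\GMM$, and let $E^j(\cdot)$ be the discrete evolutions converging to it. The measure of the symmetric difference is lower semicontinuous under $L^1_\loc$-convergence, so \eqref{eq:equicontinuity} implies \eqref{eq:continuity}.

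For the initial time, fix $\delta>0$. For given $p$ and large $j$ we have $N_0\subset\{\dd_{E_0}<\delta\}$. Passing to the limit in \eqref{eq:discrete_zero} in the same way, we get $|(E(t)\Delta E_0)\cap\{\dd_{E_0}\ge\delta\}|\le\omega(t)$. Letting $\delta\to0^+$,
$$
|(E(t)\Delta E_0)\setminus\p E_0|\le\omega(t),\qquad t\ge0 .
$$
Hence \eqref{eq:continuity} holds for all $s,t\ge0$ when $|\p E_0|=0$.

Finally, suppose that $\liminf_{r\to+\infty}f(r)/r^\alpha>0$ and fix $T>0$. There is $a>0$ such that $f(r)\ge ar^\alpha$ for all $r\ge T^{-\frac1{1+\alpha}}$. Since $\omega$ is concave and $\omega(0)=0$, it is subadditive. Thus, for $0\le s<t\le T$, the choice $p=(t-s)^{-\frac1{1+\alpha}}$ in \eqref{eq:omega} gives
$$
0\le\omega(t)-\omega(s)\le\omega(t-s)\le M\Big(C_0+\frac1a\Big)(t-s)^{\frac{\alpha}{1+\alpha}} .
$$
This proves (i).

\subsection{Boundedness of $\GMM$}

\begin{lemma}[\textbf{Truncation}]\label{lem:truncation}
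Let $F$ be a minimizer of $\cF(\cdot;G,\tau)$ and let $R\ge0$. If $h>0$ a.e.\ in $\{|x|>R\}$, then $F\subset\cl B_R$.
\end{lemma}

\begin{proof}
Let $|e|=1$ and $U:=\{y:\,y\cdot e<s\}$. By minimality and \eqref{eq:cut_halfspace}, for a.e.\ $s>R$
$$
\int_{F\setminus U}h\,dx\le\Pf(F\cap U)-\Pf(F)\le0 .
$$
Since $h>0$ a.e.\ in $U^c$, this forces $|F\setminus U|=0$. Hence $F$ has no point of density one in $\{y:\,y\cdot e>R\}$, and $e$ is arbitrary.
\end{proof}

Under the assumptions of (ii), let $\tau<1/c$ and define $R_k\ge R_0$ by
$$
1+R_k=(1-c\tau)^{-k}(1+R_0).
$$
We claim that every flat flow satisfies $E(\tau,k)\subset\cl B_{R_k}$ for all $k\ge0$. This holds for $k=0$. If $G:=E(\tau,k-1)\subset\cl B_{R_{k-1}}$ and $|x|>R_k$, then
$$
\sd_G(x)\ge|x|-R_{k-1}=(1+|x|)-(1-c\tau)(1+R_k)>c\tau(1+|x|).
$$
Since $|x|>c$, assumption \eqref{eq:growth} gives $h(x)>0$, and the claim follows from Lemma \ref{lem:truncation}. As $\tau\to0^+$ we have $1+R_{\intpart{t/\tau}}\to(1+R_0)e^{ct}$. Therefore, for every $\GMM$, the set $E(t)\in\cS$ is contained in the closed ball of radius $(1+R_0)e^{ct}-1$ centered at the origin. This proves (ii). \qed

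\appendix

\section{Dependence of the modulus on $g^+$}\label{app:forcing}

We show that no continuous function $\omega$ with $\omega(0)=0$, depending only on $f$, $n$, $\varphi$, $E_0$ and $g^-$, can satisfy the conclusion of Theorem \ref{teo:main}(i).

\begin{example}[\textbf{Arbitrarily fast extinction}]
Let $E_0:=B_1$ and $g:=f(\lambda)\chi_{B_2}$ with $\lambda>0$, so that $|\p E_0|=0$ and $g^-\equiv0$. Suppose that $G\subset\cl B_R$ with $\lambda\tau\le R\le1$. If $R-\lambda\tau<|x|<2$, then
$$
h(x)\ge f\Big(\frac{|x|-R}{\tau}\Big)+f(\lambda)>f(-\lambda)+f(\lambda)=0,
$$
and clearly $h(x)>0$ if $|x|\ge2$. By Lemma \ref{lem:truncation} and induction, every flat flow satisfies $E(\tau,k)\subset\cl B_{1-k\lambda\tau}$ as long as $k\lambda\tau\le1$. Consequently $E(1/\lambda)=\emptyset$ for every $\GMM$, and a modulus independent of $\lambda$ would satisfy
$$
\omega(1/\lambda)\ge|E(1/\lambda)\Delta E_0|=|B_1|\qquad\text{for all }\lambda>0 .
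$$
This contradicts $\omega(0^+)=0$. The example applies to every $f$ in Hypothesis (H), in particular to $f(r)=r$, for which (Hb) holds.
\end{example}

\end{document}
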